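\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\wcal}{\mathcal{W}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\d}{\partial}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remarks:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[Bernstein polynomials on singular toric varieties]
{Bernstein polynomials and Bergman kernels on singular toric varieties}
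\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zelditch proved a complete asymptotic expansion for the Bergman--Bernstein polynomials of a smooth toric K\"ahler variety. We determine what becomes of this theorem on an arbitrary convex polytope, with arbitrary cone angles along the facets. The polynomials approximate all continuous functions uniformly if and only if the normal fan is rational. In that case they, and the Bergman density, have complete expansions in integer powers of $1/N$, uniformly up to the boundary. The coefficients contain bounded boundary layers determined by the cones transverse to the faces. The polytope need not be simple or integral. The layers disappear exactly in the integral Delzant case without cone angles, where we recover Zelditch's expansion.
\end{abstract}

\maketitle

\section*{Introduction}

The Bergman--Bernstein polynomials of Zelditch \cite{Z} were introduced for smooth toric varieties, but the formula defining them makes sense on any convex polytope. Let $P=\{x\in\R^m:\ell_r(x)\ge0,\ 1\le r\le d\}$ be compact with non-empty interior $P^o$, where there is one affine function $\ell_r$ for each facet, and put $v_r=\nabla\ell_r$. By a {\it symplectic potential} on $P$ we mean a function $u$ such that, for some $\epsilon>0$,
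\begin{equation}\label{POT}
u-\sum_r\ell_r\log\ell_r\in C^\infty(P),\qquad
\nabla^2u\ge\epsilon\sum_r\frac{v_rv_r^T}{\ell_r}\quad\text{on }P^o.
\end{equation}
For $y\in P$ and $x\in P^o$ set
$$D_u(y,x)=u(y)-u(x)-\ip{\nabla u(x),y-x},\qquad
\pcal_N(y,x)=\frac{e^{-ND_u(y,x)}}{\int_Pe^{-ND_u(y,\tilde x)}d\tilde x}.$$
For large $N$, the Bergman density and the Bernstein polynomial of $f$ are
\begin{equation}\label{BN}
\begin{split}
\Pi_N(x)&=\sum_{\alpha\in NP\cap\Z^m}\pcal_N(\tfrac\alpha N,x),\\
B_Nf(x)&=\frac1{\Pi_N(x)}\sum_{\alpha\in NP\cap\Z^m}f(\tfrac\alpha N)\,\pcal_N(\tfrac\alpha N,x).
\end{split}
\end{equation}
We write $H_u=(\nabla^2u)^{-1}$ and use the logarithmic coordinates $\rho=\nabla u(x)$, so that $\d_\rho=H_u\nabla_x$.

We say that $P$ has a {\it rational fan} if there are $c_r>0$ for which each $v_r/c_r$ is a primitive integer vector. Then $u$ defines a K\"ahler metric on the open orbit of the toric variety of $P$, with cone angle $2\pi/c_r$ along the $r$th divisor. This class contains the toric K\"ahler manifolds \cite{A} and the singular K\"ahler quotients of $\C^d$ studied by Burns--Guillemin--Lerman \cite{BGL}. The main theorem of \cite{Z} concerns the case where $P$ is an integral Delzant polytope and all $c_r=1$. It states that $B_Nf\sim f+\sum_{j\ge1}N^{-j}\lcal_jf$ in $C^\infty(P)$, with differential operators $\lcal_j$ of order $2j$. Our aim is to remove these hypotheses on $P$ and on the $c_r$.

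The result is stated face by face. Suppose that the fan is rational, and let $F$ be a face of codimension $k$, possibly $P$ itself. Put
$$I_F=\{r:\ell_r|_F=0\},\qquad U_F=\{x\in P:\ell_r(x)>0\text{ for }r\notin I_F\}.$$
The sets $U_F$ attached to the vertices already form an open cover of $P$. Choose unimodular coordinates $x=(x',x'')\in\R^k\times\R^{m-k}$ in which $F\subset\{x'=x_F\}$. The $v_r$ with $r\in I_F$ then lie in $\R^k$ and define the transverse cone $C_F=\{X':\ip{v_r,X'}\ge0\}$. In the stretched variable $X'$ the lattice is translated by $\theta_N$, where
$$X'=N(x'-x_F),\qquad\theta_N=-Nx_F\in\R^k/\Z^k.$$
For an integral polytope, $\theta_N=0$. Let $\Pi_F^\theta(X')$ be the density (\ref{BN}) at $N=1$ of the cone $C_F$, with potential $\sum_{r\in I_F}\ip{v_r,X'}\log\ip{v_r,X'}$ and lattice $\theta+\Z^k$. For $F=P$ it equals $1$. Let $H_F$ be the inverse Hessian of this model potential; it is Lipschitz on $C_F$. We call $F$ {\it regular} if $\{v_r\}_{r\in I_F}$ is a basis of $\Z^k$ and $x_F\in\Z^k$.

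\begin{defin}
A {\it two-scale coefficient} is a finite sum
$$\sum_ib_i\big(x,H_F(x'-x_F)\big)\,\Phi_i^{\theta_N}\big(N(x'-x_F)\big),$$
where the $b_i$ are smooth functions independent of $N$ and the $\Phi_i^\theta$ are {\it profiles} of $C_F$.
\end{defin}

The profiles form an explicit algebra of sums and integrals over $C_F$, given in \S\ref{LAPLACE}. They depend only on $\theta$ and on $\{v_r\}_{r\in I_F}$, and not on $u$ or $N$. We prove that a two-scale coefficient and all its $\rho$-derivatives are bounded on compact subsets of $U_F$, uniformly in $N$.

\begin{theo}\label{MAIN}
Let $P$ have a rational fan, let $u$ be a symplectic potential, let $F$ be a face and let $K\subset U_F$ be compact. There are differential operators $\lcal_j$ of order at most $2j$, with two-scale coefficients, such that for all $J\ge1$, $n\ge0$, $|\gamma|\le n$ and large $N$,
$$\sup_{K\cap P^o}\Big|\d_\rho^\gamma\Big(B_Nf-f-\sum_{j=1}^{J-1}N^{-j}\lcal_jf\Big)\Big|
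\le M\,N^{-J}\|f\|_{C^{2J+n}(P)},$$
with $M$ independent of $N$ and $f$. The first operator is
\begin{equation}\label{L1}
\lcal_1f=\tfrac12\tr(H_u\nabla^2f)+\big\langle\d_\rho\big[\log\Pi_F^{\theta_N}(N(x'-x_F))\big],\nabla f\big\rangle.
\end{equation}
If $F$ is regular, the coefficients are smooth and independent of $N$, and for $f\in C^\infty(P)$ the expansion holds with all $x$-derivatives up to the boundary.
\end{theo}

The last sentence contains the expansion of \cite{Z}. The proof there starts from the Boutet de Monvel--Sj\"ostrand parametrix and the Tian--Yau--Zelditch expansion of $\Pi_N$, neither of which is available at a singular point. Most of our work goes into the following substitute.

\begin{theo}\label{DENS}
Under the hypotheses of Theorem \ref{MAIN}, there are two-scale coefficients $a_j$ such that for every $J$,
$$\Pi_N(x)=N^m\,\Pi_F^{\theta_N}\big(N(x'-x_F)\big)\Big(1+\sum_{j=1}^{J-1}N^{-j}a_j+O(N^{-J})\Big).$$
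The remainder estimate is uniform on $K\cap P^o$ and holds for all $\rho$-derivatives.
\end{theo}

These expansions hold on sets of fixed size, so they cover all the intermediate scales between a singular point and the interior. The next theorem shows that neither the rationality of the fan nor the boundary layers can be dispensed with.

\begin{theo}\label{SHARP}
Let $u$ be a symplectic potential on a convex polytope $P$.
\begin{enumerate}
\item[(i)] The following are equivalent: the fan is rational; $B_Nf\to f$ uniformly on $P^o$ for all $f\in C(P)$; $\sup_{P^o}|B_Nf-f|=O(N^{-1})$ for all $f\in C^2(P)$.
\item[(ii)] Let the fan be rational and let $x_0$ lie in the relative interior of $F$. The following are equivalent: $F$ is regular; $N(B_Nf-f)$ converges uniformly near $x_0$ for all linear $f$; $N^{-m}\Pi_N$ converges uniformly near $x_0$.
\end{enumerate}
\end{theo}

Thus a uniform expansion with coefficients independent of $N$, even to first order, exists only under the hypotheses of \cite{Z}.

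Several neighbouring results are known. Tate \cite{T} obtained a uniform expansion on general polytopes for a different approximation, built from convolution powers. He chose it in order to avoid analysis on singular toric varieties, and it differs in general from (\ref{BN}). On orbifolds, the Bergman kernel was expanded by Song \cite{So} for isolated singularities and by Dai--Liu--Ma \cite{DLM} in general. This covers simple integral polytopes with integer $c_r$, where the layers are sums of Gaussians. Coman--Klevtsov--Marinescu \cite{CKM} found a Mittag-Leffler scaling limit for a sphere with two conical points, which corresponds to $\Pi_F^\theta$ with $k=1$. Tangent cones underlie the lower bounds for Bergman densities of Donaldson--Sun \cite{DS}. The Poisson model at a regular face appears in \cite{SoZ,Fe}. We know of no earlier uniform expansion for a polytope which is not simple. There the layers need not decay exponentially (see (\ref{CONIFOLD})).

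The main step is Proposition \ref{KEY}. The inverse Hessian of a cone is a positive combination of squares of {\it integer} vectors, and this lets us trade each $\rho$-derivative of a lattice sum for a summation by parts, with no induction over the faces. The Cauchy--Binet argument giving this decomposition is familiar from weighted least squares (see \cite{FS} and its references), and our symbol classes are modelled on those of the Weyl--H\"ormander calculus. The passage from $\Pi_N$ to $B_N$ through moments follows \cite{Ho,Z}.

Throughout, $a\lesssim b$ means that $a\le Mb$ with a uniform constant $M$, and $a\asymp b$ means $a\lesssim b\lesssim a$. When a function depends on parameters, its membership in a class of functions is understood uniformly in the parameters.

\section{\label{CONES}Model cones and their Bergman densities}

In this section and the next, $C=\{X\in\R^m:\ell_r(X)=\ip{v_r,X}\ge0\}$ is a pointed cone with non-empty interior $C^o$. There is one $\ell_r$ for each facet, and $v_r/c_r$ is a primitive integer vector. Let $u_C=\sum\ell_r\log\ell_r$. For $Y\in C$ and $X\in C^o$ we always write $s_r=\ell_r(Y)$ and $\lambda_r=\ell_r(X)$. Then
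$$D:=D_{u_C}(Y,X)=\sum_r\kappa_r,\qquad\kappa_r=s_r\log\frac{s_r}{\lambda_r}-s_r+\lambda_r,$$
and the inequality $\log t\le t-1$ gives
\begin{equation}\label{HELL}
(\sqrt{s_r}-\sqrt{\lambda_r})^2\le\kappa_r\le(s_r-\lambda_r)^2/\lambda_r.
\end{equation}
With $\Lambda_\theta=(\theta+\Z^m)\cap C$, put
$$Q(Y)=\int_Ce^{-D}dX,\qquad p(Y,X)=\frac{e^{-D}}{Q(Y)},\qquad\Pi_C^\theta(X)=\sum_{Y\in\Lambda_\theta}p(Y,X).$$

For the standard orthant, $p=\prod_jX_j^{Y_j}e^{-X_j}/\Gamma(Y_j+1)$ is the Poisson weight and $\Pi_C^0=1$. The first cone which is not simplicial has the forms $X_1,X_2,X_3-X_1,X_3-X_2$. The beta integral and the binomial theorem give in that case
\begin{equation}\label{CONIFOLD}
\Pi_C^0=8e^{-2X_3}\sum_{j\ge0}\frac{(j+1)^2(2X_3)^{2j}}{(2j+2)!}
=1+e^{-4X_3}+\frac{1-e^{-4X_3}}{2X_3}.
\end{equation}
This tends to $4$ at the apex, and approaches $1$ only at an algebraic rate. In fact the standard orthant is the only cone without a layer.

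\begin{prop}\label{RIGID}
If $\Pi_C^0$ is constant, then the $v_r$ form a basis of $\Z^m$.
\end{prop}

\begin{proof}
Put $\xi=\sum v_r$, $\phi=\ip{\xi,X}$ and $\varrho=\sum v_r\log\lambda_r$. The components of $\varrho$ are coordinates on $C^o$, and $p(\alpha,X)$ is a positive multiple of $e^{\ip{\alpha,\varrho}-\phi}$. If $\Pi_C^0$ is the constant $\Pi$, then replacing $X$ by $tX$ gives
$$\sum_{\alpha\in\Lambda_0}t^{\ip{\xi,\alpha}}p(\alpha,X)=\Pi\,e^{(t-1)\phi},\qquad t>0.$$
The exponents form a discrete subset of $[0,\infty)$. Comparing the two sides as $t\to0$, we find that they are integers and that
\begin{equation}\label{LEVEL}
\sum_{\ip{\xi,\alpha}=j}p(\alpha,X)=\Pi\,e^{-\phi}\phi^j/j!.
\end{equation}
The integral of the left side over $C$ is its number of terms, which is $1$ for $j=0$. By homogeneity $\int\phi e^{-\phi}=m\int e^{-\phi}$, so for $j=1$ there are exactly $m$ terms $\alpha_1,\dots,\alpha_m$. Hence $\phi$ is a combination of the $e^{\ip{\alpha_i,\varrho}}$. Expanding $\phi^j$ in (\ref{LEVEL}) shows that every point of $\Lambda_0$ is a non-negative integer combination of the $\alpha_i$. Since $\Lambda_0$ generates $\Z^m$ as a group and $C$ as a cone, the $\alpha_i$ are a basis of $\Z^m$ spanning $C$. After reordering, the $v_r/c_r$ are the dual basis, and $c_r=\ip{\xi,\alpha_r}=1$.
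\end{proof}

\section{\label{SUMS}Lattice sums over a cone}

\subsection{The inverse Hessian}
Let
$$G=\sum_r\frac{v_rv_r^T}{\ell_r},\qquad H=G^{-1},\qquad\d=H\nabla_X,\qquad w_r=\frac{Hv_r}{\ell_r}=\d\log\ell_r.$$
The components $\d_j$ of $\d$ are the coordinate vector fields of $\varrho$, and they commute with dilations. The Cauchy--Binet formula expresses the adjugate of $G$ through the cross products of $m-1$ of the $v_r$, and these are multiples of integer vectors. Applying it also to $\det G$, we get
\begin{equation}\label{CB}
H=\sum_{e\in\ecal}\omega_e\,ee^T,\qquad\omega_e\ip{v_r,e}^2\le\ip{Hv_r,v_r}\le\ell_r.
\end{equation}
Here $\ecal\subset\Z^m\setminus\{0\}$ is finite, and each $\omega_e$ is a quotient of polynomials in the $1/\ell_r$ with positive coefficients. The last inequality holds because $G\ge v_rv_r^T/\ell_r$. It follows that the $w_r$ are bounded. Differentiation gives
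\begin{equation}\label{DH}
dH(\beta)=\sum_r\ell_r(\beta)w_rw_r^T,\qquad
\d_jw_r=\sum_iw_{i,j}\ip{v_i,w_r}w_i-w_{r,j}w_r.
\end{equation}
So $H$ extends to a Lipschitz function on $C$, and the unital algebra $\wcal$ generated by the entries of the $w_r$ is stable under $\d$. Its elements are bounded and homogeneous of degree $0$. It contains the divergence $\sum_r\ip{v_r,w_r}w_{r,j}$ of $\d_j$.

Let $\scal$ be the algebra of functions $f$ on $C^o$ for which every $\d^\gamma f$, $|\gamma|\ge0$, is bounded. Thus $\wcal\subset\scal$. A {\it weight} is a positive function $\omega$ with $\d\log\omega\in\scal$. Sums, products and real powers of weights are weights, and a bounded weight lies in $\scal$. In particular, $\ell_r$ and $\omega_e$ are weights. With $\nabla_e$ the Euclidean derivative along $e$, put $V_e=\omega_e\nabla_e$. Then
$$V_e=\sum_r\ip{v_r,e}\frac{\omega_e}{\ell_r}\ip{v_r,\d},\qquad\d_j=\sum_{e\in\ecal}e_jV_e.$$
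By (\ref{CB}) the coefficients in the first sum lie in $\scal$. So $V_e$ preserves $\scal$, and $\nabla_e\omega_e=V_e\log\omega_e\in\scal$.

\subsection{Amplitudes and kernels}
Define a norm by
$$|\beta|_Y^2=\sum_r\frac{\ell_r(\beta)^2}{1+\ell_r(Y)},$$
and let $\vol(Y)$ be the volume of its unit ball. This is a weight, again by Cauchy--Binet, and $\vol(Y)\gtrsim1$. By (\ref{HELL}), the ratio $(1+s_r)/(1+\lambda_r)$ and its inverse are at most $2(1+D)$, and
\begin{equation}\label{TEMP}
|Y-X|_Y+|Y-X|_X\lesssim1+D,\qquad\vol(X)\lesssim(1+D)^{m/2}\vol(Y).
\end{equation}
The second inequality also holds with the two volumes exchanged. On $C^o\times C^o$ we use the vector fields
$$T_j=\d_j^X+\d_j^Y,\qquad S_e=(1+\omega_e(Y))^{-1/2}\,V_e^Y.$$

\begin{defin}
Let $L$ range over all products of the $T_j$ and $S_e$, including the empty one. A smooth function $a(Y,X)$ is an {\it amplitude}, $a\in\mcal$, if each $La$ is $O((1+D)^M)$ for some $M$. A smooth function $b(Y,X)$ is a {\it kernel}, $b\in\kcal$, if each $Lb$ is $O(\vol(Y)^{-1}(1+D)^{-M})$ for all $M$.
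\end{defin}

Clearly $\mcal\kcal\subset\kcal$. Put $\sigma_r=(1+s_r)^{1/2}$ and $z_r=(s_r-\lambda_r)/\sigma_r$. Let $\mcal_0$ be the algebra generated by the $z_r$ and by the elements of $\scal$, regarded as functions of $X$ or of $Y$. We shall also need the Taylor remainder
$$R(Y,X)=H(Y)-H(X)-dH_X(Y-X).$$

\begin{lem}\label{AMP}
We have $\mcal_0\subset\mcal$ and $D\in\mcal$. The entries of $R$ lie in $\mcal_0$.
\end{lem}

\begin{proof}
Put $\Delta_r=w_r(Y)-w_r(X)$ and $\tau_{ri}=\ip{v_r,w_i(Y)}$. We first show that $\sigma_r\Delta_r\in\mcal_0$. The resolvent identity reads
\begin{equation}\label{RES}
H(Y)-H(X)=\sum_i(s_i-\lambda_i)\,w_i(X)w_i(Y)^T.
\end{equation}
Applying it to $v_r$ and rearranging gives
$$\sigma_r\Delta_r=\sigma_r^{-1}\Delta_r+\sum_iz_i\frac{\sigma_i}{\sigma_r}(\tau_{ri}-\delta_{ri})\,w_i(X).$$
Since $s_i\tau_{ri}=s_r\tau_{ir}$,
$$\frac{\sigma_i}{\sigma_r}\tau_{ri}=\frac{\sigma_i\sigma_r}{\sigma_i^2+\sigma_r^2}\Big(\tau_{ri}+\frac{\tau_{ri}+s_r\tau_{ir}}{1+s_r}\Big)\in\scal.$$
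So $\sigma_r\Delta_r\in\mcal_0$. By (\ref{DH}) and (\ref{RES}), $R=\sum_rz_rw_r(X)(\sigma_r\Delta_r)^T$ has entries in $\mcal_0$.

Next, by (\ref{CB}) the function
$$h_{re}=\ip{v_r,e}\frac{\omega_e(Y)\,\sigma_r}{s_r(1+\omega_e(Y))^{1/2}}$$
is zero or a multiple of a bounded weight. We compute
\begin{align*}
T\kappa_r&=\kappa_rw_r(Y)+z_r\sigma_r\Delta_r,&
\sigma_r^{-1}T(s_r-\lambda_r)&=\frac{s_r}{\sigma_r^2}\,\sigma_r\Delta_r+z_rw_r(X),\\
S_e\kappa_r&=h_{re}\Big(\frac{\kappa_r}{\sigma_r}+z_r\Big),&
\sigma_r^{-1}S_e(s_r-\lambda_r)&=\frac{s_r}{\sigma_r^2}\,h_{re}.
\end{align*}
As $\sigma_r$ is a weight, the algebra generated by $\mcal_0$ and the $\kappa_r$ is stable under $T_j$ and $S_e$. Its elements are polynomially bounded in $D$ by (\ref{TEMP}).
\end{proof}

An $X$-derivative of a kernel is in general larger than a kernel, by a factor of up to $|X|^{1/2}$. The next proposition says that this loss cancels in the sum over the lattice.

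\begin{prop}\label{KEY}
Let $b\in\kcal$. Then $\int_Cb\,dX\in\scal$, and
$$\Sigma_\theta b:=\sum_{Y\in(\theta+\Z^m)\cap C^o}b(Y,\cdot)\in\scal$$
uniformly in $\theta\in\R^m$. If $b$ extends continuously to $Y\in C$, then also $\sum_{Y\in\Lambda_0}b(Y,\cdot)\in\scal$.
\end{prop}

\begin{proof}
The integral is bounded by (\ref{TEMP}). So is the sum: it is dominated by $\vol(X)^{-1}\sum_Y(1+|Y-X|_X)^{-m-1}$, and we may compare this with an integral because $|\beta|_X\lesssim|\beta|$. When one variable stays in a compact subset of $C^o$, a kernel decays rapidly in the other. This justifies the differentiations below.

Consider a line parallel to $e\in\ecal$. At a point where it leaves $C^o$, some $\ell_r$ with $\ip{v_r,e}\ne0$ vanishes, so $\omega_e\to0$ there by (\ref{CB}). We may therefore integrate $V_e^Xb$ by parts with no boundary term, and
$$\d_j^Y\int_Cb\,dX=\int_C\big(T_jb+(\operatorname{div}\d_j)(X)\,b\big)\,dX.$$
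The new integrand is a kernel, so the first assertion follows by induction.

For the sum we have
$$\d_j\Sigma_\theta b=\Sigma_\theta(T_jb)-\sum_{e\in\ecal}e_j\,\Sigma_\theta(V_e^Yb).$$
Fix $e$ and write $\omega=\omega_e(Y)$. Fix a smooth $\psi\ge0$ on $\R$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and let $h=\psi(\omega)\,\omega\,b$. Then
$$V_e^Yb-\nabla_e^Yh=(1-\psi(\omega))(1+\omega)^{1/2}S_eb-\big(\psi(\omega)+\omega\psi'(\omega)\big)(\nabla_e\omega)\,b$$
is a kernel. Moreover $\nabla_e^Y=\omega^{-1}(1+\omega)^{1/2}S_e$ and $\omega$ is a weight. Hence $(\nabla_e^Y)^2h$ is $(1+\omega)/\omega$ times a kernel supported in $\{\omega\ge1\}$, so it too is a kernel.

Extend $h$ by zero to $Y\in\R^m$. By the second paragraph it is smooth along every line parallel to $e$, and
$$h(Y+e)-h(Y)=\nabla_eh(Y)+\int_0^1(1-\tau)\nabla_e^2h(Y+\tau e)\,d\tau.$$
Since $e\in\Z^m$, the left side sums to zero over $\theta+\Z^m$. Therefore
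$$\Sigma_\theta(\nabla_e^Yh)=-\int_0^1(1-\tau)\,\Sigma_{\theta+\tau e}\big((\nabla_e^Y)^2h\big)\,d\tau.$$
We have written $\d_j\Sigma_\theta b$ in terms of sums of kernels over translates of the lattice. Induction on the number of derivatives, for all kernels and all $\theta$ at once, proves the second assertion.

Finally, let $X_0\in C^o$. Since $\ell_r(\Z^m)=c_r\Z$, we have $(\tau X_0+\Z^m)\cap C^o=\tau X_0+\Lambda_0$ for small $\tau>0$. By dominated convergence, the sum over $\Lambda_0$ is the pointwise limit of $\Sigma_{\tau X_0}b$ as $\tau\to0$. This family is bounded in $\scal$, so its limit lies in $\scal$ with the same bounds.
\end{proof}

\subsection{Estimates relative to the density}
If $\theta\ne0$, the density $\Pi_C^\theta$ vanishes on part of the boundary, and we need to be able to divide by it. Let $\zeta_i\in\Z^m$ be finitely many generators of $C$, and let $Z=\sum_i[0,1]\zeta_i$. Taking integer parts of coefficients shows that $C=Z+\Lambda_0$. So $\Lambda_\theta=Z_\theta+\Lambda_0$, where $Z_\theta=Z\cap\Lambda_\theta$ has bounded cardinality. For $A\in Z$ define the weight
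$$\eta^A(X)=\prod_r\Big(\frac{\lambda_r}{1+\lambda_r}\Big)^{\ell_r(A)}.$$
Let $\kcal^*$ be the set of kernels $b$ which are continuous in $Y\in C$ and satisfy $b(A+Y,X)/\eta^A(X)\in\kcal$ uniformly in $A\in Z$.

\begin{prop}\label{REL}
\begin{enumerate}
\item Translation of $Y$ by $A\in Z$ preserves $\scal$, the weights and $\mcal_0$. So $\kcal^*$ is stable under multiplication by elements of $\mcal_0$ which are continuous in $Y\in C$.
\item We have $Q\asymp\vol$ and $p(A+Y,X)\in\eta^A(X)\vol(Y)^{-1}e^{-D}\mcal$. In particular, $p\in\kcal^*$.
\item Uniformly in $\theta$, the density $\Pi_C^\theta$ is a weight, $\Pi_C^\theta\asymp\sum_{A\in Z_\theta}\eta^A$, and $\sum_{Y\in\Lambda_\theta}b(Y,\cdot)\in\Pi_C^\theta\,\scal$ for all $b\in\kcal^*$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $\scal$ and for weights, use induction and the identity
$$\d\big[f(A+Y)\big]=\sum_r\frac{s_r}{s_r+\ell_r(A)}\,w_r(Y)\,\ip{v_r,(\d f)(A+Y)}.$$
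The translate of $z_r$ is $(\sigma_rz_r+\ell_r(A))/(\sigma_r^2+\ell_r(A))^{1/2}$, which lies in $\mcal_0$.

(2) By Lemma \ref{AMP}, $e^{-D}/\vol(Y)\in\kcal$, so $Q/\vol\in\scal$. Fix $X_0$ with all $\ell_r(X_0)\ge1$. On the set $\{X:|X-Y-X_0|_Y\le\frac12\}$ we have $\lambda_r\ge\frac12\sigma_r^2$ and $|\lambda_r-s_r|\lesssim\sigma_r$, so $D\lesssim1$ by (\ref{HELL}). Hence $Q\gtrsim\vol$, which settles the case $A=0$. In general,
\begin{equation}\label{SHIFT}
p(A+Y,X)=\frac{\eta^A\,q_A\,p(Y,X)}{\int_C\eta^A\,q_A\,p\;dX},\qquad
q_A=\prod_r\Big(\frac{1+\lambda_r}{1+s_r}\Big)^{\ell_r(A)}\in\mcal.
\end{equation}
The denominator lies in $\scal$ by Proposition \ref{KEY}, and integration over the same set bounds it below.

(3) For $A\in Z_\theta$ and $\alpha\in\Lambda_0$, the number of representations of $A+\alpha$ as an element of $Z_\theta+\Lambda_0$ is
$$n_A(\alpha)=1+\sum_{A'\in Z_\theta\setminus\{A\}}\ \prod_r\psi\big(2+\ell_r(\alpha+A-A')/c_r\big),$$
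with $\psi$ as above. This formula defines a continuous function on $C$, and $1/n_A\in\scal$. By Proposition \ref{KEY},
$$\sum_{Y\in\Lambda_\theta}b(Y,\cdot)=\sum_{A\in Z_\theta}\sum_{\alpha\in\Lambda_0}\frac{b(A+\alpha,\cdot)}{n_A(\alpha)}\in\Big(\sum_{A\in Z_\theta}\eta^A\Big)\scal.$$
This applies to $b=p$, so it only remains to prove that $\Pi_C^\theta\gtrsim\eta^A$ for $A\in Z_\theta$. By (\ref{SHIFT}) and (\ref{TEMP}), it suffices to find $\gtrsim\vol(X)$ points $\alpha\in\Lambda_0$ with $D(\alpha,X)\lesssim1$.

Choose $\alpha_0\in\Lambda_0$ with $X-\alpha_0\in Z$, and fix a small $\delta>0$. By Blichfeldt's principle, a symmetric convex body contains at least $2^{-m}$ times its volume in lattice points. So there are $\gtrsim\vol(X)$ vectors $\beta\in\Z^m$ with $|\beta|_X\le\delta$. Take $\alpha=\alpha_0+\beta$. If $\ell_r(\beta)=0$, then $0\le\ell_r(\alpha)\le\lambda_r\le\ell_r(\alpha)+O(1)$. Otherwise $c_r\le|\ell_r(\beta)|\le\delta(1+\lambda_r)^{1/2}$. In that case $\lambda_r$ is large, $\ell_r(\alpha)\ge0$ and $|\ell_r(\alpha)-\lambda_r|\lesssim\lambda_r^{1/2}$. In both cases $\kappa_r\lesssim1$ by (\ref{HELL}).
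\end{proof}

\section{\label{LAPLACE}Two-scale expansions of sums and integrals}

We return to $P,u,F$ and $K$. Move the origin to $(x_F,x_0'')$, where $x_0''\in\Z^{m-k}$ is chosen so that the new coordinates $x_j''$ are positive on $P$. We apply \S\ref{SUMS} to the cone
$$C=C_F\times\R_+^{m-k},$$
defined by the $\ell_r$ with $r\in I_F$ together with the $x_j''$. Then $P\subset C$, the set $U_F$ is convex and open in $C$, and the sums (\ref{BN}) run over $\Lambda_\theta\cap NP$ with $\theta=(\theta_N,0)$.

The function $g=u-u_C$ is smooth on $U_F$. Put $u_t=u_C+tg$ for $0\le t\le1$. By (\ref{POT}), after decreasing $\epsilon$, we have $\nabla^2u_t\ge\epsilon G$ on $P^o$. Hence
\begin{equation}\label{COERC}
D_{u_t}(y,x)\ge\epsilon D(y,x)\gtrsim|y-x|^2.
\end{equation}
Let $K_1\subset U_F$ be a compact neighbourhood of $K$ in $C$. Let $0\le\chi\in C_0^\infty(\R^m)$ equal $1$ near $K_1$, with $C\cap\operatorname{supp}\chi\subset U_F$. From now on $X=Nx$, $Y=Ny$, $\beta=Y-X$, and
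$$E_t=\chi(y)\chi(x)\frac{e^{-ND_{u_t}(y,x)}}{Q(Y)}=\chi(y)\chi(x)\,p(Y,X)\,e^{-tND_g(y,x)}.$$

A {\it slow function} is a smooth function of $(t,y,H(y),x,H(x))$ which does not depend on $N$. We only use its values for $x,y\in\operatorname{supp}\chi$. By (\ref{DH}), its $\d$-derivatives are sums of slow functions multiplied by elements of $\wcal$. Since $\det(1+tH\nabla^2g)\ge\epsilon^m$, the matrices
$$J_t(x)=(1+tH\nabla^2g)^{-1},\qquad H_t(x)=(\nabla^2u_t)^{-1}=J_tH$$
are slow, and so are $J_t^{-1}$ and $(\det J_t)^{\pm1/2}$. Put $\d^t=H_t\nabla_x=J_t\d^X$, so that $\d^1=\d_\rho$. Direct differentiation gives
\begin{equation}\label{RULES}
\begin{gathered}
\d_j^te^{-ND_{u_t}}=\beta_je^{-ND_{u_t}},\qquad\d_j^t\beta_l=-N(H_t)_{jl},\\
\d_j^tR=-\sum_r\ell_r(\beta)\,\d_j^t(w_rw_r^T)(X).
\end{gathered}
\end{equation}
Taylor's formula gives
\begin{equation}\label{DG}
ND_g(y,x)=N^{-1}\sum_{j,l}g_{jl}(y,x)\beta_j\beta_l,\qquad\big(g_{jl}(x,x)\big)=\tfrac12\nabla^2g(x),
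\end{equation}
with smooth $g_{jl}$.

We treat two operations together. In each, $X_*=Nx_*$ denotes the remaining variable:
\begin{align*}
\text{(I)}\qquad&\ip{a}_t=\int_Ca\,E_t\,dX,&x_*&=y;\\
\text{(II)}\qquad&\ip{a}_t=\frac1{\Pi_C^\theta(X)}\sum_{Y\in\Lambda_\theta}a\,E_t,&x_*&=x.
\end{align*}
Let $[a]_{\rm I}$ and $[a]_{\rm II}$ be the same expressions with $p$ in place of $E_t$, and let $R^\delta$ denote a monomial in the entries of $R$.

\begin{defin}
The algebra $\fcal_{\rm I}$ is generated by the functions $[W(X)R^\delta]_{\rm I}$ with $W\in\wcal$. The algebra $\fcal_{\rm II}$ of {\it profiles} is the smallest algebra which is stable under $\d$ and contains $\wcal$, the entries of $\d\log\Pi_C^\theta$, and the functions $[\Psi(Y)R^\delta]_{\rm II}$ with $\Psi\in\fcal_{\rm I}$.
\end{defin}

The elements of $\fcal_{\rm I}$ are continuous on $C$ by dominated convergence. By \S\ref{SUMS}, both algebras lie in $\scal$, uniformly in $\theta$. Since $\d_\rho=J_1\d$, this proves the bounds on two-scale coefficients stated in the Introduction, and shows that these coefficients form an algebra stable under $\d_\rho$.

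The functions $w_r$ and $R$ do not involve $X''$ or $Y''$. The Poisson factor of $p$ has integral $1$ in $X''$ and sum $1$ in $Y''$. So $\Pi_C^\theta(X)=\Pi_F^{\theta_N}(X')$, and the profiles are functions of $X'$ determined by the transverse cone. If $F$ is regular, then $\theta=0$, $H$ is linear, $R=0$ and all profiles are constant.

By a {\it monomial of order} $q=2i+|\gamma|$ we mean
$$a=N^i\,c\,\Psi(Y)\,W(X)\,\beta^\gamma R^\delta,$$
where $i\in\Z$, $c$ is slow, $W\in\wcal$ and $\Psi\in\fcal_{\rm I}$. In case (I) we take $\Psi=1$.

\begin{prop}\label{TWO}
If $a$ is a monomial of order $q$, then
$$\ip a_t\sim\sum_{i\in\Z,\ i\le q/2}N^ia_i,$$
uniformly in $t$, $\theta$ and $x_*\in K_1\cap C^o$, with all $\d$-derivatives. Each $a_i$ is a finite sum of slow functions of $(t,x_*)$ multiplied by functions of $X_*$ in $\fcal_{\rm I}$, respectively $\fcal_{\rm II}$. If $a=c$ is slow, then $a_0=(\det J_t(x_*))^{1/2}\,c|_{x=y=x_*}$.
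\end{prop}

\begin{proof}
We show by induction on $n$ that every monomial of order $q$ has such an expansion with error $O(N^{(q-n)/2})$.

For $n=0$ it suffices, by Propositions \ref{KEY} and \ref{REL}, to check that $N^{-q/2}aE_t\in\kcal^*$. The entries of $y$ and $H(y)$ are linear combinations of weights which are bounded on the support, and $\sigma_r/\sqrt N$ is such a weight. Also $\ell_r(\beta)/\sqrt N=z_r\sigma_r/\sqrt N$. So slow functions, $\beta/\sqrt N$ and $ND_g$ satisfy the estimates of $\mcal$ on the support, and so do their translates by $A\in Z$. Such a translation changes $ND_g$ by $O(1)$. The claim now follows from Proposition \ref{REL}(2), since $e^{-D-tND_g}\le e^{-\epsilon D}$ by (\ref{COERC}).

For $x_*$ near $K_1$, differentiating or removing the cutoffs produces terms supported where $D(Y,X)\gtrsim N$. By the same two propositions, these contribute $O(N^{-\infty})$ with all derivatives.

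Assume the statement for $n$, and let $a$ have order $q$. We write $\equiv$ for equality modulo $O(N^{-\infty})$ and modulo terms of lower order. By the latter we mean terms obtained from some $\ip{a'}_t$, with $a'$ of order less than $q$, by multiplying by coefficients of the stated form and, in case (II), by applying $\d$. By hypothesis they already have expansions with error $O(N^{(q-n-1)/2})$. We now use a second induction, on $(|\delta|,|\gamma|)$ in lexicographic order.

{\it Step 1.} We have $y-x=N^{-1}\beta$ and $H(y)-H(x)=N^{-1}(dH_X(\beta)+R)$. By Taylor's formula, $c-c|_{x=y=x_*}$ is therefore a sum of monomials of negative order. So modulo $\equiv$, slow factors may be evaluated at $x_*$ and taken outside $\ip{\cdot}_t$. We may assume that $a=\Psi W\beta^\gamma R^\delta$.

{\it Step 2.} Suppose that $\gamma\ne0$, and write $a=\beta_ja'$. The first rule in (\ref{RULES}) gives
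\begin{equation}\label{PARTS}
\ip{\beta_ja'}_t\equiv-\ip{\d_j^ta'}_t.
\end{equation}
Indeed, apart from cutoff errors, the difference of the two sides is $-\ip{(\operatorname{div}\d_j^t)a'}_t$ in case (I), by integration by parts as in Proposition \ref{KEY}. In case (II) it is $(\d_j^t+\d_j^t\log\Pi_C^\theta)\ip{a'}_t$. Both are of lower order. Now expand $\d_j^ta'$ by (\ref{RULES}). A derivative falling on $W$ gives lower order. One falling on a factor $\beta$ gives order $q$ with smaller $|\gamma|$, and one falling on $R$ gives order $q$ with smaller $|\delta|$. All these terms are covered by the inductions.

{\it Step 3.} Suppose that $\gamma=0$. By (\ref{DG}), Step 1 and (\ref{PARTS}),
\begin{align*}
\frac d{dt}\ip a_t&=-\ip{ND_g\,a}_t\\
&\equiv-\tfrac12\tr(H_t\nabla^2g)(x_*)\,\ip a_t+\sum_{j,l}g_{jl}(x_*,x_*)\,\ip{N^{-1}\beta_l\,\d_j^ta}_t.
\end{align*}
Each term of the last sum has lower order or smaller $|\delta|$. Also $\frac d{dt}\log\det J_t=-\tr(H_t\nabla^2g)$. Therefore the $t$-derivative of $(\det J_t(x_*))^{-1/2}\ip a_t$ has an expansion with the required error. At $t=0$ we have $\ip a_0=[a]+O(N^{-\infty})$, and $[a]$ lies in $\fcal_{\rm I}$, respectively $\fcal_{\rm II}$. Integration in $t$ preserves slow functions, so this completes both inductions.

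The identities used act on each power of $N$ separately. Hence a coefficient, once found, is not altered at later stages. Finally, monomials of negative order contribute nothing to the coefficient of $N^0$, so Steps 1 and 3 give the stated value of $a_0$.
\end{proof}

\section{Proof of Theorems \ref{MAIN} and \ref{DENS}}

\subsection{The Bergman density}
We begin with two crude bounds. The first is
\begin{equation}\label{LOW}
\int_{NP}e^{-ND_u(y,x)}\,dX\gtrsim1\qquad(y\in P).
\end{equation}
To see it, let $x=(1-\frac1N)y+\frac1N\tilde x$ with $\tilde x$ in a fixed closed ball in $P^o$. Each facet function of $P$ is $\gtrsim1/N$ at $x$, and differs from its value at $y$ by $O(1/N)$. So $ND_u(y,x)\lesssim1$ by (\ref{HELL}).

The second is that, for some $\delta>0$,
\begin{equation}\label{FAR}
e^{-ND_u(y,x)}\lesssim e^{-\delta N}\,\Pi_C^\theta(X)\qquad(x\in K\cap P^o,\ y\in P\setminus K_1,\ Y\in\Lambda_\theta).
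\end{equation}
Write $Y=A+Ny_0$ with $A\in Z_\theta$ and $y_0\in C$, and put $y_1=y_0+\frac MN(x-y_0)$. The facet functions not indexed by $I_F$ are bounded below on $K$, so $y_1\in P$ for a large fixed $M$. We have
$$ND_u(y,x)-ND_u(y_1,x)=N\big(u(y)-u(y_1)\big)-\ip{\rho,A}-M\ip{\rho,y_0-x}.$$
The first term on the right is $O(\log N)$. Since $\rho=\nabla u_C(x)+O(1)$, we have $\ip{\rho,A}\le\log\eta^A(X)+O(1)$, and by convexity $\ip{\rho,y_0-x}\le u_C(y_0)-u_C(x)+O(1)=O(1)$. Now (\ref{FAR}) follows from (\ref{COERC}) at $(y_1,x)$ and from $\eta^A\lesssim\Pi_C^\theta$.

Let $I_N(Y)$ be the integral in (\ref{LOW}) divided by $Q(Y)$. For $y\in K_1$, (\ref{COERC}) gives $I_N=\ip1_1+O(N^{-\infty})$ in the sense of (I). By Proposition \ref{TWO}, its leading term is $(\det J_1(y))^{1/2}$, which is bounded below. Inverting the series, we obtain for each $L$
$$I_N(Y)^{-1}=b_L(Y)+O(N^{-L}),\qquad y\in K_1.$$
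Here $b_L$ is $(\det J_1(y))^{-1/2}$ plus a finite sum of terms $N^{-i}c(y)\Psi(Y)$, with $1\le i<L$, $c$ slow and $\Psi\in\fcal_{\rm I}$. By continuity the estimate also holds at boundary points $Y$.

For $x\in K\cap P^o$, and now in the sense of (II),
$$\frac{\Pi_N(x)}{N^m\,\Pi_C^\theta(X)}=\ip{b_L}_1+\frac1{\Pi_C^\theta(X)}\sum_{Y\in\Lambda_\theta\cap NP}\Big(\frac1{I_N(Y)}-\chi(y)b_L(Y)\Big)\frac{e^{-ND_u(y,x)}}{Q(Y)}.$$
The bracket does not depend on $x$, and $\Pi_C^\theta$ is a weight. So by (\ref{RULES}), $n$ derivatives in $\rho$ multiply each term by $O(N^n)$. The terms with $y\in K_1$ then contribute $O(N^{n-L})\ip1_1=O(N^{n-L})$. The others contribute $O(N^{-\infty})$, by (\ref{LOW}), (\ref{FAR}) and $Q\gtrsim1$. Proposition \ref{TWO} expands $\ip{b_L}_1$ in two-scale coefficients, with leading term $(\det J_1)^{1/2}(\det J_1)^{-1/2}=1$. Taking $L=J+n$ proves Theorem \ref{DENS}. \qed

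\subsection{The Bernstein polynomials}
Write $B_Nf(x)=\int f\,d\mu_N^x$, and let $\phi(\rho)$ be the Legendre transform of $u$. As a function of $x$, the weight $\pcal_N(y,x)$ is a multiple of $e^{\ip{Y,\rho}-N\phi(\rho)}$. Regarding $\Pi_N$ as a function of $\rho$, we get
\begin{equation}\label{CUM}
\begin{split}
\log\int e^{\ip{\xi,y-x}}d\mu_N^x(y)={}&N\big(\phi(\rho+\tfrac\xi N)-\phi(\rho)\big)-\ip{\xi,x}\\
&+\log\Pi_N(\rho+\tfrac\xi N)-\log\Pi_N(\rho).
\end{split}
\end{equation}
Since $\d_\rho\phi=x$, the derivatives of $\phi$ of positive order are two-scale coefficients. By Theorem \ref{DENS}, those of $\log\Pi_N$ have complete two-scale expansions beginning at $N^0$. So the coefficient of $\xi^\gamma$ in (\ref{CUM}) has an expansion beginning at $N^{-1}$ if $|\gamma|=1$, and at $N^{1-|\gamma|}$ if $|\gamma|\ge2$. Exponentiating, we obtain
\begin{equation}\label{MOM}
\int(y-x)^\gamma d\mu_N^x(y)\sim\sum_{j\ge|\gamma|/2}N^{-j}a_{j\gamma},
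\end{equation}
with two-scale coefficients $a_{j\gamma}$ and with all $\rho$-derivatives. In particular, $\int|y-x|^jd\mu_N^x\lesssim N^{-j/2}$ for all $j$. Define
$$\lcal_j=\sum_{|\gamma|\le2j}\frac{a_{j\gamma}}{\gamma!}\,\nabla_x^\gamma.$$
The terms of order $N^{-1}$ in (\ref{CUM}) give (\ref{L1}).

If $f$ is a polynomial of degree less than $2J+n$, the estimate of Theorem \ref{MAIN} follows from (\ref{MOM}) and Taylor's formula. To prove it for general $f$ at a point $x_0$, we may therefore subtract a Taylor polynomial and assume that $f$ vanishes to order $2J+n$ at $x_0$. Then $\d_\rho^\gamma f$ and $\d_\rho^\gamma\lcal_jf$ vanish at $x_0$ for $j<J$ and $|\gamma|\le n$. The first $\rho$-derivative of $\log(\pcal_N/\Pi_N)$ is $N(y-x)+O(1)$, and its higher derivatives are $O(N)$. Hence
\begin{align*}
|\d_\rho^\gamma B_Nf(x_0)|&\lesssim\|f\|_{C^{2J+n}}\int|y-x_0|^{2J+n}\big(\sqrt N+N|y-x_0|\big)^nd\mu_N^{x_0}\\
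&\lesssim N^{-J}\|f\|_{C^{2J+n}}.
\end{align*}

Suppose finally that $F$ is regular. Since $H$ is linear and the profiles are constant, the coefficients are smooth and independent of $N$. We may assume that $C$ is the standard orthant and that $K$ is a convex body. Then $e^{-ND_u(y,x)}=x^Ye^{Nh_y(x)}$, where $Y$ has non-negative integer entries and the derivatives of $h_y$ of positive order are bounded near $K$. With ${\bf 1}=(1,\dots,1)$, it follows that
$$|\nabla_x^\gamma e^{-ND_u(y,x)}|\lesssim N^{2|\gamma|}e^{-ND_u(y,x+{\bf 1}/N)}\le N^{2|\gamma|}.$$
By (\ref{LOW}) and $\Pi_N\asymp N^m$, each $C^n(K)$ norm of $B_Nf$ thus grows at most like a power of $N$. Apply the interpolation inequality $\|r\|_{C^n}^2\lesssim\|r\|_{C^0}\|r\|_{C^{2n}}$ to the remainder $r$ of a sufficiently long expansion. This gives the expansion in $C^n(K)$ and completes the proof of Theorem \ref{MAIN}. \qed

\section{Necessity of the hypotheses: Proof of Theorem \ref{SHARP}}

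(i) If the fan is rational, cover $P$ by finitely many compact sets $K\subset U_F$. Theorem \ref{MAIN} with $J=1$ and $n=0$ gives the rate $O(N^{-1})$ on $C^2(P)$. That rate implies uniform convergence on $C(P)$, because $B_N$ is a contraction in the supremum norm.

Suppose instead that the normal $v_r$ of a facet $F$ is not a multiple of an integer vector. Fix $N$, and let $x$ tend to a point in the relative interior of $F$. Then $\rho=v_r\log\ell_r(x)+O(1)$, so $\mu_N^x$ concentrates on those points of $P\cap N^{-1}\Z^m$ at which $\ell_r$ is least. Since $v_r^\perp\cap\Z^m$ has rank at most $m-2$, these points lie in an affine subspace of dimension at most $m-2$, which does not depend on the limit point. The barycenter of $\mu_N^x$ approaches this subspace. But a fixed closed $(m-1)$-dimensional ball of radius $\delta$ in the relative interior of $F$ contains a point at distance at least $\delta$ from any such subspace. Hence
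$$\sup_{x\in P^o}\Big|\int y\,d\mu_N^x(y)-x\Big|\ge\delta$$
for all large $N$, and uniform convergence fails for some coordinate function.

(ii) If $F$ is regular, both convergence statements follow from Theorems \ref{MAIN} and \ref{DENS}. For the converses, the same theorems applied to the face $P$ show that the pointwise limits on $P^o$ are $0$ and $1$ respectively. Moreover, for large $N$ the variable $X'$ covers any given bounded subset of $C_F^o$ as $x$ ranges over a fixed neighbourhood of $x_0$.

Suppose that $N(B_Nf-f)$ converges uniformly near $x_0$ for all linear $f$. By (\ref{L1}) and the boundedness of $J_1^{-1}$, we have $\d\log\Pi_F^{\theta_N}\to0$ uniformly on bounded subsets of $C_F^o$. The point $X'+\d\log\Pi_F^{\theta_N}(X')$ is the barycenter of a probability measure on $(\theta_N+\Z^k)\cap C_F$. Taking $X'$ close to the apex, we see that the minimum of $\sum_{r\in I_F}\ip{v_r,\cdot}$ on this set tends to $0$. Hence $\theta_N\to0$. Since $\theta_1=\theta_{N+1}-\theta_N$, it follows that $x_F\in\Z^k$. Then $\d\log\Pi_F^0=0$, and $F$ is regular by Proposition \ref{RIGID}.

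Suppose that $N^{-m}\Pi_N$ converges uniformly near $x_0$. By Theorem \ref{DENS}, $\Pi_F^{\theta_N}\to1$ uniformly on bounded subsets of $C_F^o$. If $\theta\ne0$, then $\Pi_F^\theta$ tends to $0$ at the apex, by Proposition \ref{REL}(3). So $\theta_N=0$ for all large $N$, whence $x_F\in\Z^k$ and $\Pi_F^0=1$. Proposition \ref{RIGID} applies again. \qed

\begin{rem}

\noindent{\bf (i)} At a face which is not regular, the $\rho$-derivatives in Theorem \ref{MAIN} cannot in general be replaced by $x$-derivatives. For instance, on $[0,1]$ with $u=c\,x\log x+(1-x)\log(1-x)$ and $0<c<1$, the Bernstein polynomial of $f(x)=x$ behaves like a positive multiple of $x^c$ at the origin.
\medskip

\noindent{\bf (ii)} The boundary condition (\ref{POT}) is used throughout. On a singular variety, the restriction of the Fubini--Study metric under a projective embedding need not satisfy it, and such metrics are not treated here.
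\end{rem}

\begin{thebibliography}{CKM}

\bibitem[A]{A} M. Abreu, K\"ahler geometry of toric manifolds in symplectic coordinates, Fields Inst. Commun. 35 (2003), 1--24.

\bibitem[BGL]{BGL} D. Burns, V. Guillemin and E. Lerman, K\"ahler metrics on singular toric varieties, arXiv:math/0501311.

\bibitem[CKM]{CKM} D. Coman, S. Klevtsov and G. Marinescu, Bergman kernel asymptotics for singular metrics on punctured Riemann surfaces, arXiv:1612.09197.

\bibitem[DLM]{DLM} X. Dai, K. Liu and X. Ma, On the asymptotic expansion of Bergman kernel, J. Differential Geom. 72 (2006), 1--41.

\bibitem[DS]{DS} S. Donaldson and S. Sun, Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry, Acta Math. 213 (2014), 63--106.

\bibitem[Fe]{Fe} R. Feng, Szasz analytic functions and noncompact K\"ahler toric manifolds, arXiv:0809.2436.

\bibitem[FS]{FS} A. Forsgren and G. Sporre, On weighted linear least-squares problems related to interior methods for convex quadratic programming, SIAM J. Matrix Anal. Appl. 23 (2001), 42--56.

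\bibitem[Ho]{Ho} L. H\"ormander, The multinomial distribution and some Bergman kernels, Contemp. Math. 368 (2005), 249--265.

\bibitem[So]{So} J. Song, The Szeg\"o kernel on an orbifold circle bundle, arXiv:math/0405071.

\bibitem[SoZ]{SoZ} J. Song and S. Zelditch, Bergman metrics and geodesics in the space of K\"ahler metrics on toric varieties, arXiv:0707.3082.

\bibitem[T]{T} T. Tate, Bernstein measures on convex polytopes, arXiv:0805.3379.

\bibitem[Z]{Z} S. Zelditch, Bernstein polynomials, Bergman kernels and toric K\"ahler varieties, J. Symplectic Geom. 7 (2009), no. 2, 51--76; arXiv:0705.2879.

\end{thebibliography}

\end{document}
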